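\documentclass[12pt]{article}
\usepackage{bm,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\inversegamma}{InverseGamma}
\DeclareMathOperator{\var}{Var}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Sharp Convergence of the Bayesian Regression Gibbs Sampler:
A~Short Proof from a Single Test Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Exact convergence rates are known for few Markov chain Monte Carlo algorithms. A basic example is the Gibbs sampler for conjugate Bayesian regression with $n$ observations and $p$ coefficients. A theorem of Rajaratnam and Sparks bounds its total variation distance from the posterior, above and below, by constant multiples of $r^k$, where $r=p/(n+p-2)$. In this paper, we derive both bounds from one identity: the chi-square distance at time~$k$ equals the bias at time $2k-1$ of an explicit test function. This function is Lipschitz, which gives the upper bound, and it is bounded, which gives the lower bound. The proof is elementary and self-contained. It also shows that the theorem needs one correction. The lower bound holds from every initial variance except the posterior mean, from which the sampler converges at a strictly faster geometric rate.
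\end{abstract}

\section{Introduction}
\label{sec:intro}

Bayesian computation relies on Markov chain Monte Carlo (MCMC), and the reliability of MCMC depends on how quickly a chain forgets its starting point. The usual guarantees come from drift and minorization conditions \citep{rosenthal1995,jones2001}. These give only upper bounds, which may deteriorate rapidly with the dimension. \citet{rajaratnam2015} therefore proposed to study the true rate as a function of the sample size~$n$ and the dimension~$p$, under the name \emph{convergence complexity}. Their main result (Theorem~3.1 there) states that the total variation distance of the standard regression Gibbs sampler from stationarity lies between $M_1r^k$ and $M_2r^k$ for all $k\ge0$, where $r=p/(n+p-2)$ and $0<M_1\le M_2$.

Their proof of the upper bound passes through several other chains. The sampler is transformed to a chain on the unit interval, whose successive iterates have the bivariate beta law of \citet{olkin2003}. A mixture representation of this law and identities for maximal correlation lead to an auxiliary beta--negative binomial chain, to which a monotonicity theorem of \citet{diaconis2010} is applied. The simplest later proof known to us is that of \citet[Theorem~4.4]{sixta2022}, which uses one-shot coupling \citep{roberts2002,madras2010}. Two copies of the chain are brought close together and then made to coalesce, and the last step is controlled by a separate theorem on translates of a density. That argument yields the upper bound only.

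For the lower bound, \citet{sixta2022} refer to \citet{rajaratnam2015}, who exhibit an eigenfunction with eigenvalue~$r$ and appeal to \citet{liu1994}. An eigenvalue bounds the spectral radius from below, but it does not by itself bound the total variation distance from a given starting point. The standard bound of that kind \citep[Lemma~2.1]{diaconis2008} requires a bounded eigenfunction, and this one is unbounded. We know of no earlier argument that closes this gap.

In this paper, we prove both bounds at once. The proof follows the expectation of a single function along the chain, namely the density of the first draw relative to the posterior. It needs no auxiliary sampler, no spectral theory and no coalescence step. The theorem as originally stated is false at exactly one initial value, the posterior mean of the variance. We prove the upper bound at every initial value, prove the lower bound at every other initial value, and disprove the lower bound at that one.

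The individual ingredients are known. The affine recursion for the variance and its coupling by common random numbers appear in \citet[Theorem~B.1]{rajaratnam2015} and, for a scalar mean, in \citet{roberts2002}. Expressing a chi-square distance as a return density at twice the time is classical for reversible chains \citep[see, e.g.,][]{saloffcoste1997}. Reversibility has also been used to obtain $L^2$ convergence from Lipschitz contraction \citep[e.g.,][]{hairer2014} and from total variation convergence \citep{roberts1997,roberts2001}. Our contribution is to observe that in this model one explicit function serves both purposes, so that a short direct calculation replaces the general theorems.

Section~\ref{sec:preliminaries} fixes notation and states the identity. Section~\ref{sec:rr} gives the results for regression, and Section~\ref{sec:conclusion} concludes. All proofs are collected in the supplemental sections, and none of them relies on a result from the papers cited above.

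\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Distances Between Distributions}

For probability measures $P$ and~$P'$, let $\dtv(P',P)=\sup_D|P'(D)-P(D)|$, the supremum being over measurable sets. This distance cannot increase when the same Markov kernel is applied to both measures. If $P'$ has density~$f$ with respect to~$P$, then $\dtv(P',P)=\frac12\int|f-1|\,dP$, and the chi-square distance is $\chi^2(P',P)=\int(f-1)^2\,dP$. We use three elementary inequalities:
\begin{align}
4\,[\dtv(P',P)]^2&\le\chi^2(P',P),\label{tv-chi}\\
\left(\textstyle\int u\,dP'-\int u\,dP\right)^2&\le\chi^2(P',P)\,\var_P(u)&&\text{if }u\in L^2(P),\label{mean-chi}\\
\textstyle\int u\,dP'-\int u\,dP&\le B\,\dtv(P',P)&&\text{if }0\le u\le B.\label{mean-tv}
\end{align}
The first two are the Cauchy--Schwarz inequality. The third follows from $u\,(f-1)\le B\,(f-1)_+$.

\subsection{Gibbs Sampling and Marginal Chains}

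Let $F$ be a posterior distribution of $(\bm\beta,\sigma^2)$ with a positive density. We write $\pi$ for its marginal and conditional densities, suppressing the data, and $\Pi$ for the marginal distribution of~$\bm\beta$. Given an initial value $\sigma^2_0>0$, the Gibbs sampler draws
\begin{equation}
\bm\beta_k\sim\pi(\bm\beta\mid\sigma^2_{k-1}),\qquad
\sigma^2_k\sim\pi(\sigma^2\mid\bm\beta_k),\qquad k\ge1.
\label{gibbs}
\end{equation}
Let $F_k(\sigma^2_0)$ be the distribution of $(\bm\beta_k,\sigma^2_k)$, and set
\[
d_k=\dtv\left[F_k(\sigma^2_0),F\right],\qquad
\chi^2_k=\chi^2\left[F_k(\sigma^2_0),F\right].
\]
The sequence $d_k$ is nonincreasing. The choice of $\bm\beta_0$ plays no role, and $d_0=1$ because $F$ gives no mass to $\{\sigma^2=\sigma^2_0\}$.

By Bayes' formula, the density of~$\bm\beta_1$ with respect to~$\Pi$ is
\begin{equation}
g(\bm\beta)=\frac{\pi(\bm\beta\mid\sigma^2_0)}{\pi(\bm\beta)}=\frac{\pi(\sigma^2_0\mid\bm\beta)}{\pi(\sigma^2_0)}.
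\label{g}
\end{equation}
This is our test function. Its bias along the chain is exactly the chi-square distance.

\begin{lem}
\label{lem:identity}
If $g$ is bounded, then for every $k\ge1$,
\begin{equation}
\chi^2_k=E\,g(\bm\beta_{2k-1})-\int g\,d\Pi.
\label{identity}
\end{equation}
\end{lem}

\section{Regression Models}
\label{sec:rr}

Let $\bm X$ be a known $n\times p$ matrix with $n\ge5$ and $p\ge1$, and let $\lambda>0$. The model is
\[
\bm Y\mid\bm\beta,\sigma^2\sim N_n(\bm X\bm\beta,\,\sigma^2\bm I_n),\qquad
\bm\beta\mid\sigma^2\sim N_p(\bm0_p,\,\lambda^{-1}\sigma^2\bm I_p),
\]
with prior density proportional to $1/\sigma^2$ for the variance. Put $\bm A=\bm X^T\bm X+\lambda\bm I_p$ and $\tilde{\bm\beta}=\bm A^{-1}\bm X^T\bm Y$, and define
\[
Q(\bm\beta)=(\bm\beta-\tilde{\bm\beta})^T\bm A(\bm\beta-\tilde{\bm\beta}),\qquad
C=\bm Y^T(\bm I_n-\bm X\bm A^{-1}\bm X^T)\bm Y.
\]
The posterior is proper exactly when $C>0$, that is, when $\bm Y\ne\bm0_n$, and we assume this. Completing the square gives
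\begin{equation}
\pi(\bm\beta,\sigma^2)\propto(\sigma^2)^{-(n+p)/2-1}\exp\left[-\frac{Q(\bm\beta)+C}{2\sigma^2}\right],
\label{posterior}
\end{equation}
so the conditionals used in~(\ref{gibbs}) are
\begin{equation}
\bm\beta\mid\sigma^2\sim N_p(\tilde{\bm\beta},\,\sigma^2\bm A^{-1}),\qquad
\sigma^2\mid\bm\beta\sim\inversegamma\left[\frac{n+p}2,\,\frac{Q(\bm\beta)+C}2\right].
\label{conditionals}
\end{equation}
The marginal posterior of $\sigma^2$ is $\inversegamma(n/2,\,C/2)$. It has finite variance because $n\ge5$, and its mean is
\[
m=\frac C{n-2}.
\]

\subsection{Convergence Rates}

The main result is Theorem~3.1 of \citet{rajaratnam2015}, with the necessary condition on the initial value supplied.

\begin{thm}
\label{thm:tv}
Consider the Gibbs sampler with conditionals~(\ref{conditionals}). If $\sigma^2_0\ne m$, then there are constants $0<M_1\le M_2<\infty$ for which
\[
M_1\left(\frac p{n+p-2}\right)^k\le\dtv\left[F_k(\sigma^2_0),F\right]\le M_2\left(\frac p{n+p-2}\right)^k,\qquad k\ge0.
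\]
The upper bound also holds when $\sigma^2_0=m$.
\end{thm}

The reason is that $g$ is a power of $Q+C$ times a decaying exponential in~$Q$, while coupled copies of $Q(\bm\beta_k)$ approach each other in mean at exactly the rate $r=p/(n+p-2)$. Since $g$ is Lipschitz in~$Q$, the identity~(\ref{identity}) makes $\chi^2_k$ at most of order~$r^{2k}$. The bias of~$Q$ makes it at least of that order. Since $g$ is bounded, the same identity places $\chi^2_k$ between multiples of $d_k^2$ and $d_{2k-1}$. The proof thus also determines the exact order of the chi-square distance.

\subsection{The Exceptional Initial Value}

The condition $\sigma^2_0\ne m$ cannot be removed, for any $n\ge5$ or $p\ge1$.

\begin{thm}
\label{thm:exception}
If $\sigma^2_0=m$, then there is a constant $M_3<\infty$ such that $d_k\le M_3\,\rho^k$ for all $k\ge0$, where
\[
\rho=\frac{\Gamma\left(\frac p2+\frac54\right)\Gamma\left(\frac{n+p}2-\frac54\right)}{\Gamma\left(\frac p2\right)\Gamma\left(\frac{n+p}2\right)}<\frac p{n+p-2}.
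\]
In particular, no $M_1>0$ satisfies the lower bound of Theorem~\ref{thm:tv}.
\end{thm}

This agrees with the Wasserstein lower bound of \citet[Theorem~B.1]{rajaratnam2015}, whose constant $|\sigma^2_0-m|$ vanishes at the same point. Theorem~\ref{thm:exception} is not used in the proof of Theorem~\ref{thm:tv}.

\subsection{Location Models \& Dimensionally-Dependent Priors}

The proofs use only the form~(\ref{posterior}), with $\bm A$ positive-definite, $C>0$ and $n\ge5$. They therefore cover two further samplers of \citet{rajaratnam2015}. For the multivariate location model (their Theorem~5.1), replace $n$ by $np$ and $\bm A$ by $(n+\lambda)\bm I_p$, and take $C$ from that sampler's variance update. This gives the rate $p/(np+p-2)$ whenever $np\ge5$. For regression with the prior $\sigma^2\sim\inversegamma(\lceil p\varepsilon\rceil/2,\,s/2)$ (their Theorem~7.3), replace $n$ by $n+\lceil p\varepsilon\rceil$ and $C$ by $C+s$. This gives the rate $p/(n+p+\lceil p\varepsilon\rceil-2)$. In both cases, the lower bound holds if and only if $\sigma^2_0$ differs from the stationary mean of~$\sigma^2$.

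\section{Discussion and Conclusions}
\label{sec:conclusion}

The rate $p/(n+p-2)$ is the mean of a ratio of two chi-square variables, and the test function~$g$ carries it to total variation distance in both directions. The conclusion of \citet{rajaratnam2015} about convergence complexity is unaffected by our correction: the rate stays bounded away from~$1$ precisely when $p=O(n)$. We have not tried to optimize the dependence of $M_1$ and~$M_2$ on $n$, $p$ and~$\sigma^2_0$, and we do not claim that $\rho$ is the exact rate from the exceptional initial value.

\appendix
\part*{Supplemental Sections}

\section{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Let $Ku(\bm\beta)=E[u(\bm\beta_2)\mid\bm\beta_1=\bm\beta]$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Pi)$. For bounded $u$ and~$w$,
\[
\langle Ku,w\rangle=E_F\left\{E_F[u(\bm\beta)\mid\sigma^2]\;E_F[w(\bm\beta)\mid\sigma^2]\right\}=\langle u,Kw\rangle.
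\]
Hence $E\,u(\bm\beta_k)=\langle K^{k-1}u,g\rangle=\langle u,K^{k-1}g\rangle$, so $\bm\beta_k$ has density $K^{k-1}g$ with respect to~$\Pi$. The conditional law of $\sigma^2$ given $\bm\beta$ is the same under $F_k(\sigma^2_0)$ as under~$F$, so $K^{k-1}g$ is also the density of $F_k(\sigma^2_0)$ with respect to~$F$. Therefore
\[
\chi^2_k=\langle K^{k-1}g,K^{k-1}g\rangle-1=\langle K^{2k-2}g,g\rangle-1=E\,g(\bm\beta_{2k-1})-\int g\,d\Pi.\qedhere
\]
\end{proof}

\section{Regression Models}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Write $r=p/(n+p-2)$. By (\ref{g}) and~(\ref{conditionals}), we have $g=h\circ Q$, where
\[
h(s)=c\,(s+C)^{(n+p)/2}\,e^{-s/(2\sigma^2_0)},\qquad s\ge0,
\]
and $c>0$ does not depend on~$s$. Thus $B=\sup h$ and $L=\sup|h'|$ are finite, and Lemma~\ref{lem:identity} applies.

Let $S_k=Q(\bm\beta_k)$. By~(\ref{conditionals}), we may write
\[
S_k=U_k\,\sigma^2_{k-1},\qquad\sigma^2_k=(S_k+C)/V_k,
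\]
where the $U_k$ and $V_k$ are independent chi-square variables with $p$ and $n+p$ degrees of freedom, respectively. Run the same recursion, with the same $U_k$ and~$V_k$, from an independent initial value $\xi\sim\pi(\sigma^2)$. By stationarity, each resulting $S_k'$ has the law of $Q$ under~$\Pi$. Subtracting the two recursions and using $E(U_i/V_i)=r$ gives
\begin{equation}
S_k-S_k'=(\sigma^2_0-\xi)\,W_k,\qquad
W_k=U_k\prod_{i=1}^{k-1}\frac{U_i}{V_i},\qquad
E\,W_k=p\,r^{k-1}.
\label{coupling}
\end{equation}

\emph{Upper bound.} For $k\ge1$, by (\ref{tv-chi}), (\ref{identity}) and~(\ref{coupling}),
\begin{equation}
4d_k^2\le\chi^2_k=E\left[h(S_{2k-1})-h(S'_{2k-1})\right]\le L\,p\,E|\sigma^2_0-\xi|\;r^{2k-2}.
\label{upper}
\end{equation}
Since $d_0=1$, we may take $M_2=\max\{1,\,(L\,p\,E|\sigma^2_0-\xi|)^{1/2}/(2r)\}$.

\emph{Lower bound.} The variance $v=\var_\Pi(Q)=\var(U_1\xi)$ is positive, and it is finite because $n\ge5$. By~(\ref{coupling}), $E\,Q(\bm\beta_k)-\int Q\,d\Pi=p\,(\sigma^2_0-m)\,r^{k-1}$. Apply (\ref{mean-chi}) with $u=Q$, then (\ref{identity}), and then (\ref{mean-tv}) with $u=g$. For $k\ge1$, this gives
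\[
\frac{p^2(\sigma^2_0-m)^2}{v}\,r^{2k-2}\le\chi^2_k=E\,g(\bm\beta_{2k-1})-\int g\,d\Pi\le B\,d_{2k-1}.
\]
Set $M_1=p^2(\sigma^2_0-m)^2/(vB)$, which is positive when $\sigma^2_0\ne m$. Every $j\ge0$ equals $2k-2$ or $2k-1$ for some $k\ge1$, and then $d_j\ge d_{2k-1}\ge M_1r^{2k-2}\ge M_1r^j$. Taking $j=0$ shows that $M_1\le1\le M_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exception}]
We keep the notation above. Both $h'$ and $h''$ are bounded on $[0,\infty)$, so there is $H<\infty$ with $|h'(t)-h'(s)|\le H|t-s|^{1/4}$ for all $s,t\ge0$. By the mean value theorem,
\[
|h(t)-h(s)-h'(s)(t-s)|\le H\,|t-s|^{5/4}.
\]
Take $s=S_j$ and $t=S_j'$ with $j=2k-1$. The pair $(S_j,W_j)$ is independent of~$\xi$, and $\sigma^2_0=m=E\,\xi$. Hence, by~(\ref{coupling}), the linear term has mean
\[
E\left[h'(S_j)(S_j'-S_j)\right]=E\left[h'(S_j)\,W_j\right]E(\xi-m)=0.
\]
The first two relations in~(\ref{upper}) now give
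\[
4d_k^2\le H\,E|S_j'-S_j|^{5/4}=H\;E|\xi-m|^{5/4}\;E\big(U_1^{5/4}\big)\;\big[\phi(5/4)\big]^{2k-2},
\]
where
\[
\phi(t)=E\left[(U_1/V_1)^t\right]=\frac{\Gamma\left(\frac p2+t\right)\Gamma\left(\frac{n+p}2-t\right)}{\Gamma\left(\frac p2\right)\Gamma\left(\frac{n+p}2\right)},\qquad0\le t\le\frac n2.
\]
Since $\phi(5/4)=\rho$ and $d_0=1$, it follows that $d_k\le M_3\rho^k$ for some $M_3<\infty$ and all $k\ge0$.

Finally, $\phi$ is strictly convex, and $\phi(n/2-1)=\phi(1)=r$. Because $n\ge5$, we have $1<5/4<n/2-1$, and therefore $\rho<r$.
\end{proof}

\end{document}
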